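\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The Erd\H{o}s--Hajnal property and large holes for forbidden order types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an order type $T$, let $F_T(n)$ be the least number of points that forces $n$ points in convex position in every planar set avoiding $T$.
We say that $T$ has the \emph{Erd\H{o}s--Hajnal property} if $F_T$ is bounded by a polynomial.
K\'arolyi and Solymosi started the study of this property, and K\'arolyi and T\'oth classified the order types with a triangular convex hull that have it.

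As our main result, we classify all order types: $T$ has the Erd\H{o}s--Hajnal property if and only if both $T$ and its mirror image are decomposable, in the sense of Balko, Kyn\v{c}l, Langerman and Pilz.
In all other cases $F_T(n)=2^{n+o(n)}$.
The same dichotomy holds for every hereditary class of order types.
We also prove that the large sets in every class on the polynomial side contain arbitrarily large holes, which extends a theorem of Valtr and of Kun and Lippner.
\end{abstract}

%=====================================================================
\section{Introduction}

In this paper, we determine how the Erd\H{o}s--Szekeres theorem changes when an order type is forbidden, and we apply the same approach to empty convex polygons.

Our point sets are planar and have no three points on a line.
They are finite, except in Section~\ref{sec-holes}.
After a rotation, we may also assume that their $x$-coordinates are distinct.
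We write $p<q$ if $p$ is to the left of $q$, and $A<B$ if $a<b$ for all $a\in A$ and $b\in B$.
The slope of the line $pq$ is denoted by $s(p,q)$.
Points $p_1<\dots<p_m$ form a \emph{cup} if the slopes $s(p_i,p_{i+1})$ increase, and a \emph{cap} if they decrease.

Two sets have the same \emph{order type} if some bijection between them preserves the orientations of all triples.
If the bijection also preserves $<$, we call each set a \emph{copy} of the other.
A set \emph{avoids} an order type $T$ if none of its subsets has order type $T$.
The \emph{mirror image} $\overline{Q}$ of a set $Q$ is its reflection in the $x$-axis, and we use the same notation for order types.

\subsection{Convex subsets and forbidden order types}

Let $\mathrm{ES}(n)$ be the least $N$ such that every set of $N$ points contains $n$ points in convex position.
Erd\H{o}s and Szekeres~\cite{ES35,ES61} proved that $\mathrm{ES}(n)$ is finite and larger than $2^{n-2}$, and Suk~\cite{Suk} proved that $\mathrm{ES}(n)=2^{n+o(n)}$.

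Define $F_T(n)$ in the same way, using only the sets that avoid $T$.
Erd\H{o}s and Hajnal~\cite{EH} conjectured that forbidding any induced subgraph makes Ramsey numbers polynomial.
By analogy, $T$ is said to have the \emph{Erd\H{o}s--Hajnal property} if $F_T(n)$ is bounded by a polynomial in $n$.
K\'arolyi and Solymosi~\cite{KS} found several infinite families of order types with this property.
They also showed that there is an order type with $F_T(n)>2^{n-2}$.
This leads to the following problem.

\begin{problem}\label{prob-main}
Which order types have the Erd\H{o}s--Hajnal property?
Can $F_T$ grow faster than every polynomial, but slower than exponentially?
\end{problem}

K\'arolyi and T\'oth~\cite{KT} settled the case in which the convex hull of $T$ is a triangle.
To our knowledge, the general case has remained open.

\subsection{Holes and forbidden order types}

An \emph{$n$-hole} in a set $P$ is a set of $n$ points of $P$ in convex position whose convex hull contains no other point of $P$.
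All large sets have $6$-holes~\cite{Gerken,Nicolas}, whereas Horton~\cite{Horton} constructed arbitrarily large sets with no $7$-hole.
Larger holes reappear when certain subconfigurations are forbidden.
Valtr~\cite{Valtr02} and Kun and Lippner~\cite{KL} proved that a sufficiently large set has an $n$-hole if none of its triangles contains more than $k$ points.
The case $k=1$ is due to K\'arolyi, Pach and T\'oth~\cite{KPT}.
Valtr~\cite{Valtr07} later derived these results from a stronger theorem on open cups and caps.

%=====================================================================
\section{Our results}

We use the following notions of Balko, Kyn\v{c}l, Langerman and Pilz~\cite{BKLP}.
A pair of nonempty sets $A<B$ is a \emph{splitting} if all lines spanned by $A$ pass below all points of $B$, and all lines spanned by $B$ pass above all points of $A$.
Exchanging ``above'' and ``below'' gives a \emph{mirrored splitting}.
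A set is \emph{decomposable} if it is a single point, or if it is the union of a splitting whose two parts are decomposable.
An order type is \emph{decomposable} if some decomposable set has it.

Our main result solves Problem~\ref{prob-main}.

\begin{theorem}\label{thm-main}
An order type $T$ has the Erd\H{o}s--Hajnal property if and only if both $T$ and $\overline{T}$ are decomposable.
Otherwise $2^{n-2}<F_T(n)\le 2^{n+o(n)}$.
\end{theorem}

The criterion is a finite check, since a decomposable order type is determined by the binary tree of its splittings.
For an example, take a convex polygon and one of its edges $e$.
Replace every vertex outside $e$ with two very close points on a line that crosses $e$.
The resulting order type is decomposable and equals its mirror image, so it has the Erd\H{o}s--Hajnal property.

Theorem~\ref{thm-main} follows from the next statement, by which every set without large convex subsets contains decomposable sets or their mirror images.

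\begin{theorem}\label{thm-poly}
There is a constant $c$ such that the following holds for all decomposable sets $Q,R$ and all $n\ge2$.
Every set of at least $n^{c^{|Q|+|R|}}$ points contains a cup or a cap of size $n$, a copy of $Q$, or a copy of $\overline{R}$.
\end{theorem}

A class of order types is \emph{hereditary} if it is closed under taking subsets.

\begin{corollary}\label{cor-classes}
Let $\mathcal C$ be a hereditary class of order types.
If $\mathcal C$ contains all decomposable order types, or all their mirror images, then for every $n\ge3$ it has a member with $2^{n-2}$ points and no $n$ points in convex position.
Otherwise there is $\varepsilon>0$ such that every $N$-point member of $\mathcal C$ has at least $\lfloor N^{\varepsilon}\rfloor$ points in convex position.
\end{corollary}

We then show that the same configurations are unavoidable in sets without large holes.

\begin{theorem}\label{thm-holes}
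For all decomposable sets $Q,R$ and all $n\ge 3$, every sufficiently large set contains an $n$-hole, a copy of $Q$, or a copy of $\overline{R}$.
\end{theorem}

Thus, if $T$ has the Erd\H{o}s--Hajnal property, then all sufficiently large sets avoiding $T$ have $n$-holes.
The theorem of Valtr and of Kun and Lippner follows by letting $Q=R$ be a long cap together with a point to its right that lies above all its lines.

The induction behind Theorems~\ref{thm-poly} and~\ref{thm-holes} comes from~\cite{BKLP}, where it is used to show that decomposable sets are Ramsey for colorings of pairs.
There, one keeps a target set for each color, finds a splitting whose crossing pairs all have one color, and splits the target of that color.
Here the two kinds of splittings play the role of the colors.
The new difficulty is that the host set cannot be designed, so the splittings have to be found in an arbitrary set.

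We prove Theorem~\ref{thm-poly} in Section~\ref{sec-poly}, and Theorem~\ref{thm-main} and Corollary~\ref{cor-classes} in Section~\ref{sec-main}.
Theorem~\ref{thm-holes} is proved in Section~\ref{sec-holes}.
Section~\ref{sec-final} lists some open problems.

%=====================================================================
\section{Proof of Theorem~\ref{thm-poly}}\label{sec-poly}

Let $p<q$, and let $v$ lie to the left of $p$ or to the right of $q$.
The pair $pq$ is \emph{steeper than $v$} if $s(p,q)>s(p,v)$, or equivalently if $s(p,q)>s(q,v)$.
Otherwise it is \emph{flatter than $v$}.
We use two immediate facts.
\begin{itemize}
\item Sets $A<B$ form a splitting exactly when all pairs in each of them are flatter than all points of the other. For a mirrored splitting, replace ``flatter'' with ``steeper''.
\item If $v<A$ or $A<v$, then the lines through $v$ define a linear order $<_v$ on $A$ such that a pair $p<q$ is steeper than $v$ exactly when $p<_v q$.
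\end{itemize}

We need the same-type lemma of B\'ar\'any and Valtr~\cite{BV}, with the polynomial bound of Bukh and Vasileuski~\cite{BuV}.

\begin{theorem}[\cite{BuV}]\label{thm-sametype}
There is a constant $C_0$ such that, for $m\ge3$, any disjoint subsets $X_1,\dots,X_m$ of a point set have subsets $Y_i\subseteq X_i$ with $|Y_i|\ge m^{-C_0}|X_i|$ and with the following property.
For distinct $i,j,k$, all triples in $Y_i\times Y_j\times Y_k$ have the same orientation.
\end{theorem}

Points $p_1<p_2<p_3<p_4$ form a \emph{zigzag} if the line $p_1p_4$ separates $p_2$ from $p_3$.
The sets without zigzags are the chains of Rutschmann and Wettstein~\cite{RW}, and the next proof uses a version of their decomposition into convex and concave sums.

\begin{lemma}\label{lem-chain}
Let $P$ be a set of $m\ge1$ points with no zigzag, and let $\alpha(P)$ and $\beta(P)$ be the largest sizes of a cup and of a cap in $P$.
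Then $\alpha(P)\beta(P)\ge(m+1)/2$.
\end{lemma}
\begin{proof}
We use induction on $m$, the cases $m\le2$ being trivial.
For $m\ge3$, the convex hull of $P$ has a vertex $v$ that is neither leftmost nor rightmost.
By symmetry, we assume that $v$ is on the lower hull.
Let $P^-$ and $P^+$ be the sets of points to the left and to the right of $v$.

For $a\in P^-$ and $d\in P^+$, the point $v$ is below the line $ad$.
Since there is no zigzag, so is every other point between $a$ and $d$.
Hence the union of a cup in $P^-$ and a cup in $P^+$ is a cup, and
\[
\alpha(P)\beta(P)\ge\alpha(P^-)\beta(P^-)+\alpha(P^+)\beta(P^+)\ge\frac{|P^-|+|P^+|+2}{2}=\frac{m+1}{2}.\qedhere
\]
\end{proof}

The following lemma is the reason why zigzags produce splittings.

\begin{lemma}\label{lem-slopes}
Let $p_1<p_2<p_3<p_4$ be a zigzag and let $t_1,\dots,t_4$ be real numbers.
Then there are $j<k$ such that $s(p_j,p_k)$ is not strictly between $t_j$ and $t_k$.
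\end{lemma}
\begin{proof}
Suppose not, and write $s_{jk}=s(p_j,p_k)$.
By reflection in the $x$-axis, we may assume that $t_1<s_{14}<t_4$.
Choose $k\in\{2,3\}$ with $p_k$ above the line $p_1p_4$, so that $s_{1k}>s_{14}>s_{k4}$.
From $s_{1k}>t_1$ we get $t_k>s_{1k}$.
From $s_{k4}<t_4$ we get $t_k<s_{k4}$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-view}
There is a constant $\gamma\in(0,1)$ with the following property.
If $A<B$ or $B<A$, and $|B|\ge3$, then there are $A_0\subseteq A$, $v\in B$ and $B^-,B^+\subseteq B$ such that $|A_0|\ge\gamma|A|$, $|B^\pm|\ge\gamma|B|$, and
\[
s(p,q^-)<s(p,v)<s(p,q^+)\qquad\text{for all }p\in A_0,\ q^-\in B^-,\ q^+\in B^+.
\]
\end{lemma}
\begin{proof}
Divide $B$ into three nearly equal parts and apply Theorem~\ref{thm-sametype} to $A$ and these parts.
For $p\in A$ and $q,q'\in B$, the orientation of $(p,q,q')$ decides which of $s(p,q)$ and $s(p,q')$ is larger.
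So all points of the resulting subset $A_0$ order the three resulting subsets of $B$ in the same way.
Choose $v$ in the middle one and let $B^-,B^+$ be the other two.
\end{proof}

The next proof uses monotone subsequences much as in the construction of mutually avoiding sets by Aronov et al.~\cite{Aronov}.

\begin{proposition}\label{prop-split}
There is an integer $C$ such that, for all $n,t\ge2$, every set $P$ of at least $(nt)^C$ points contains a cup or a cap of size $n$, or a splitting or a mirrored splitting with both parts of size at least $t$.
\end{proposition}
\begin{proof}
Let $m=2n^2$ and choose subsets $X_1<\dots<X_m$ of $P$ of size $\lfloor|P|/m\rfloor$.
Apply Theorem~\ref{thm-sametype} and pick one point from each $Y_i$.
If these $m$ points contain no zigzag, then Lemma~\ref{lem-chain} gives a cup or a cap of size $n$.
Otherwise there are sets $Z_1<Z_2<Z_3<Z_4$ among the $Y_i$ such that every choice of one point from each is a zigzag.
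Their sizes are at least $\sigma=m^{-C_0}\lfloor|P|/m\rfloor$.

For each of the twelve ordered pairs $(j,k)$ of distinct indices in turn, we shrink $Z_j$ and $Z_k$ as follows.
Apply Lemma~\ref{lem-view} with $A=Z_j$ and $B=Z_k$.
By the monotone subsequence theorem~\cite{ES35} for the orders $<$ and $<_v$, the set $A_0$ has a subset of size at least $\sqrt{|A_0|}$ whose pairs are all steeper than $v$ or all flatter than $v$.
Replace $Z_j$ with this subset.
Replace $Z_k$ with $B^-$ in the first case and with $B^+$ in the second.
Now either all pairs in $Z_j$ are steeper than all points of $Z_k$, or all of them are flatter.
We say that $Z_j$ is \emph{steep} or \emph{flat towards} $Z_k$, respectively.
Further shrinking preserves this.

One step turns a lower bound $z$ on the four sizes into $\gamma\sqrt z$.
So all sizes stay at least $\gamma^2\sigma^{1/4096}$, which exceeds $t$ if $C$ is large enough.

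Choose $p_j<p'_j$ in each $Z_j$ and put $t_j=s(p_j,p'_j)$.
Then $t_j>s(p_j,p_k)$ if $Z_j$ is steep towards $Z_k$, and $t_j<s(p_j,p_k)$ if it is flat.
By Lemma~\ref{lem-slopes}, some two of the sets are both flat or both steep towards each other.
They form a splitting or a mirrored splitting.
\end{proof}

We are now ready for the induction.

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
Let $c=2C$ and use induction on $k=|Q|+|R|$.
If $Q$ or $R$ is a single point, there is nothing to prove.
Otherwise let $Q_1<Q_2$ and $R_1<R_2$ be splittings of $Q$ and $R$ into decomposable parts.
Put $t=n^{c^{k-1}}$, and let $P$ be a set with $|P|\ge n^{c^k}\ge(nt)^C$ and with no cup or cap of size $n$.

By Proposition~\ref{prop-split}, there are sets $A<B$ in $P$ of size at least $t$ that form a splitting or a mirrored splitting.
In the first case, apply the induction hypothesis to $A$ with $(Q_1,R)$ and to $B$ with $(Q_2,R)$.
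If either set contains a copy of $\overline R$, we are done.
Otherwise we obtain copies of $Q_1$ in $A$ and of $Q_2$ in $B$.
They form a splitting, which determines the orientation of every triple meeting both of them.
So their union is a copy of $Q$.
In the second case, we argue in the same way with $(Q,R_1)$ and $(Q,R_2)$.
\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

For the lower bound, we check that the construction of Erd\H{o}s and Szekeres~\cite{ES61} can be made decomposable.
See Baek and Balko~\cite{BB} for more on convex subsets of decomposable sets.

\begin{lemma}\label{lem-lower}
For every $n\ge3$, there is a decomposable set of $2^{n-2}$ points with no $n$ points in convex position.
\end{lemma}
\begin{proof}
Let $A\oplus B$ be the union of a splitting formed by a copy of $A$ and a copy of $B$.
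It is obtained by placing the copy of $B$ to the right of $A$ and sufficiently high.
Consider a subset of $A\oplus B$ that meets both parts.
If it is a cup, it has only one point in $B$.
If it is a cap, it has only one point in $A$.
If it is in convex position, it consists of a cup in $A$ and a cap in $B$.
Indeed, the middle point of a three-point cap in $A$ lies in the triangle formed by the other two points and any point of $B$, and symmetrically for cups in $B$.

Let $X(a,1)$ and $X(1,b)$ be single points, and let $X(a,b)=X(a-1,b)\oplus X(a,b-1)$ for $a,b\ge2$.
Then $X(a,b)$ has $\binom{a+b-2}{a-1}$ points, its cups have size at most $a$, and its caps have size at most $b$.
Put $X_i=X(i+1,n-1-i)$ and
\[P=X_0\oplus(X_1\oplus(\cdots\oplus X_{n-2})).\]
The set $P$ is decomposable and has $\sum_i\binom{n-2}{i}=2^{n-2}$ points.

A subset of one $X_i$ in convex position is a single point, or a union of a cup and a cap with common endpoints.
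So it has at most $n-2$ points.
Now let a subset in convex position begin in $X_i$ and end in $X_j$, where $j>i$.
It consists of a cup in $X_i$, at most one point from each set in between, and a cap in $X_j$.
Its size is at most $(i+1)+(j-i-1)+(n-1-j)=n-1$.
\end{proof}

The first part of Corollary~\ref{cor-classes} follows from Lemma~\ref{lem-lower} and its mirror image.
In the second part, there are decomposable sets $Q$ and $R$ such that $\mathcal C$ contains neither the order type of $Q$ nor that of $\overline R$.
So Theorem~\ref{thm-poly} applies.

To prove Theorem~\ref{thm-main}, let $\mathcal C$ be the class of order types avoiding $T$.
Nonempty subsets of decomposable sets are decomposable.
Hence the second part of Corollary~\ref{cor-classes} applies exactly when both $T$ and $\overline T$ are decomposable.
Otherwise the first part gives $F_T(n)>2^{n-2}$, and $F_T(n)\le\mathrm{ES}(n)=2^{n+o(n)}$ by~\cite{Suk}.
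This finishes the proof.

%=====================================================================
\section{Proof of Theorem~\ref{thm-holes}}\label{sec-holes}

An arbitrary subset of a set without $n$-holes may have $n$-holes.
We can therefore pass only to subsets cut out by convex sets, and monotone subsequences are no longer available.
To avoid a long hierarchy of constants, we work in an ultraproduct.

Suppose that there are arbitrarily large counterexamples to Theorem~\ref{thm-holes} for fixed $Q,R,n$.
An ultraproduct of them is an infinite hyperfinite set $S$ in the hyperreal plane, with no $n$-hole and no copy of $Q$ or $\overline R$.
We use three standard facts~\cite{Goldblatt}.
\begin{itemize}
\item \emph{Transfer:} statements about finite sets hold for internal subsets of $S$.
\item \emph{Overspill:} an internal property of all finite positive integers also holds for some infinite integer.
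\item The normalized counting measure on a hyperfinite set induces the countably additive \emph{Loeb measure}. Every set of positive measure has an internal subset of positive measure.
\end{itemize}
All sets whose measure we consider are obtained from internal sets by countable Boolean operations.

A \emph{region} is an infinite internal set $K$ with $K=S\cap\conv K$.
Regions have no $n$-holes.
The \emph{closure} $S\cap\conv X$ of an infinite internal set $X\subseteq S$ is a region.
An internal set $Y\subseteq K$ is \emph{dense in $K$} if $|Y|/|K|$ is not infinitesimal.

\subsection{Zigzags with restricted directions}

In the \emph{dominance order}, $p\prec q$ if both coordinates of $p$ are smaller than those of $q$.
A \emph{wedge order} on a region $K$ is an order that becomes the dominance order after a projective transformation.
We require that the line sent to infinity misses $\conv K$, and that the image of $K$ has distinct $x$-coordinates and distinct $y$-coordinates.
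Such a transformation preserves convex hulls of subsets of $K$.

A \emph{block zigzag} for $\prec$ consists of sets $A\prec B\prec C\prec D$ such that all triples in $A\times B\times D$ have one orientation and all triples in $A\times C\times D$ have the other.
The closures of such sets again form a block zigzag.

\begin{lemma}\label{lem-antichain}
Let $\prec$ be a wedge order on a region $K$ with no block zigzag of regions, and let $Y$ be dense in $K$.
Then there are a subregion $K'$ and an antichain $Y'\subseteq Y\cap K'$ that is dense in $K'$.
\end{lemma}
\begin{proof}
We may assume that $\prec$ is the dominance order.
By overspill, there is a finite $M\ge2$ such that no four sets of size $M$ form a block zigzag.
Call a finite chain $X$ \emph{tame} if every point of $K\cap\conv X$ is incomparable with at most one point of $X$.

\begin{claim}\label{cl-tame}
There is a finite $L$ such that no tame chain of size $L$ is a cup or a cap.
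\end{claim}

Rotation by $180^\circ$ exchanges the two cases, so let $X$ be a long tame cup.
Color a quadruple $a\prec b\prec c\prec d$ of $X$ red if some point of $K\cap\conv X$ with $x$-coordinate strictly between those of $b$ and $c$ lies above the line $ad$.
Color it blue otherwise.
By Ramsey's theorem, there is a long monochromatic subchain $c_1\prec c_2\prec\cdots$.

Suppose that it is red.
For $2M<i\le3M$, choose $z_i\in K\cap\conv X$ with $c_i<z_i<c_{i+1}$ above the line $c_1c_{4M+1}$.
Tameness gives $c_{i-1}\prec z_i\prec c_{i+2}$.
So the sets $\{c_1,\dots,c_M\}$, $\{c_{M+1},\dots,c_{2M}\}$, $\{z_{2M+1},\dots,z_{3M}\}$ and $\{c_{3M+2},\dots,c_{4M+1}\}$ form a block zigzag, which is impossible.

Suppose that it is blue.
For $1\le j\le n$, let $D_j=\conv\{c_{5j-4},\dots,c_{5j}\}$ and $v_j=c_{5j-2}$.
Put $\Pi=\conv\{v_1,\dots,v_n\}$.
We show that every point $z\in K\cap\Pi$ lies in some $D_j$.
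If $z$ is not a vertex of $\Pi$, then for some $i$ we have $v_i<z<v_{i+1}$ and $z$ is above the line $v_iv_{i+1}$.
The quadruple $(v_i,c_{5i-1},c_{5i+2},v_{i+1})$ is blue, so $c_{5j-3}<z<c_{5j-1}$ for some $j\in\{i,i+1\}$.
The quadruple $(c_{5j-4},c_{5j-3},c_{5j-1},c_{5j})$ is blue as well.
Hence $z$ is below the line $c_{5j-4}c_{5j}$, and so $z\in D_j$.

The line $c_{5j-4}c_{5j}$ separates $D_j$ from the other sets $D_i$.
Thus any points $z_j\in K\cap\Pi\cap D_j$, $1\le j\le n$, are in convex position.
Choose them to span the least area.
A point of $K$ inside their polygon would lie in some $D_j$ and could replace $z_j$, decreasing the area.
So they form an $n$-hole.
This contradiction proves Claim~\ref{cl-tame}.

\begin{claim}\label{cl-chain}
No subregion $K'$ contains a chain that is dense in $K'$.
\end{claim}

Suppose that $X$ is such a chain.
For consecutive points $c\prec c'$ of $X$, count the points of $K'$ in the vertical strip and in the horizontal strip between $c$ and $c'$.
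The average count is finite, so the count is finite for almost all $c\in X$.
Hence there is a sequence $c_1\prec c_2\prec\cdots$ of consecutive points of $X$, indexed by the finite positive integers, in which all these counts are finite.

Let $F$ be the set of points $p\in K'$ with $c_1\preceq p\prec c_i$ for some finite $i$.
Only finitely many points of $F$ are to the left of or below a given $c_i$.
We can thus choose a subsequence $d_1\prec d_2\prec\cdots$ such that every point of $F$ to the left of or below $d_i$ precedes $d_{i+1}$ in $\prec$.
A point of $F$ is then incomparable with at most one $d_i$, so all finite subsets of this subsequence are tame.
By Ramsey's theorem, one of them contradicts Claim~\ref{cl-tame}.
This proves Claim~\ref{cl-chain}.

\medskip
From now on, suppose that the lemma fails.
The \emph{distance} of two points of $K$ is the difference of their ranks in the left-to-right order.
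Points at finite distance are \emph{near}, and the classes of this equivalence are \emph{galaxies}.
Finite shifts of ranks preserve the measure on $K$, so the union of the galaxies meeting a null set is null.
For every finite $t$, we have the following two statements.
\begin{enumerate}[label=(\alph*)]
\item Every subset of $Y$ of positive measure contains two near comparable points at distance more than $t$.
\item Every subset of $K$ of positive measure contains two near incomparable points at distance more than $t$.
\end{enumerate}
Indeed, take an internal subset $X$ of positive measure whose ranks are congruent modulo $t+1$.
If (a) fails, overspill gives an infinite $\tau\le|K|$ such that no two points of $X$ at distance at most $\tau$ are comparable.
Cut $K$ by vertical lines into regions with between $\tau/2$ and $\tau$ points.
In one of them, $X$ is a dense antichain, contrary to our assumption.
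If (b) fails, the same argument contradicts Claim~\ref{cl-chain}.

By (a), almost every $z\in Y$ has near points $w,w'\in Y$ with $w\prec z\prec w'$.
We discard the galaxies containing exceptions.
Every remaining point of $Y$ then lies on a two-way infinite chain of near points of $Y$.

Call a remaining point $p$ \emph{active} if some near point of $Y$ is not higher than $p$.
A \emph{record} of an active point $z$ is a near active point $p<z$ that is lower than all active points $q$ with $p<q\le z$.
Every active point has lower near active points arbitrarily far to its left.
Consequently, its records form an infinite chain, and two near active points share all but finitely many records.

No $L$ records of a point form a cap.
To see this, let $u\in K$ lie in the convex hull of such a cap, and note that $u$ is active.
It is higher than the vertices to its left, as these are records.
It is lower than the vertices to its right, as the cap is increasing.
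So the cap is tame, contrary to Claim~\ref{cl-tame}.

A \emph{shield} of $z$ is a cup of $(L+2)M$ records of $z$ whose spanned lines all pass above $z$.
We call $z$ \emph{shielded} if, for every finite $t$, it has a shield all of whose points are at distance more than $t$ from $z$.

\begin{claim}\label{cl-shield}
The shielded points form a null set.
\end{claim}

Let $z^{(t)}$ be the point with the height of $z$ and the $x$-coordinate of the $t$th point of $K$ to the left of $z$.
Let $E_t$ be the set of shielded points $z$ that have no shield at distance more than $t$ whose lines all pass above $z^{(t)}$.
Suppose that $z<z'$ are near points of $E_t$ at distance more than $t$, with $z'$ lower than $z$.
A sufficiently distant shield of $z$ consists of records of $z'$.
Its lines have positive slopes and pass above $z$, so they pass above $z'$ and $z'^{(t)}$.
This contradicts $z'\in E_t$.
Hence $E_t$ is null by (b).

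If the claim fails, some shielded point $z$ belongs to no $E_t$.
Going outwards from $z$, we then find shields $P_1\prec\dots\prec P_L$ of $z$ such that the lines of $P_i$ pass above all points of $P_j$ whenever $i<j$.
Write $P_j=\{p_j^1\prec p_j^2\prec\cdots\}$, and let $\ell_j^s$ be the line $p_j^sp_j^{s+1}$.

For $i<j$ and $s\le LM$, fewer than $M$ of the points $p_i^1,\dots,p_i^{LM}$ lie above $\ell_j^s$.
Otherwise let $A$ consist of $M$ such points, let $B$ consist of the last $M$ points of $P_i$, and let $C\prec D$ be the two halves of $\{p_j^s,\dots,p_j^{s+2M-1}\}$.
Take $a,b,c,d$ from $A,B,C,D$, respectively.
Then $d$ is below the line $ab$, and $a$ is above the line $cd$ because $P_j$ is a cup.
So $b$ is above the line $ad$ and $c$ is below it, and we have a block zigzag.

We can therefore choose $s_L,\dots,s_1\le LM$, in this order, so that $p_i^{s_i}$ is below $\ell_j^{s_j}$ for all $j>i$.
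Each line $\ell_j^{s_j}$ passes through $p_j^{s_j}$ and above the other chosen points.
Hence the chosen points form a cap of $L$ records.
This contradiction proves Claim~\ref{cl-shield}.

\medskip
We discard the galaxies containing shielded points.
Call a pair $c\prec d$ of near points of $Y$ \emph{left-good} if the line $cd$ passes below all but finitely many near points of $Y$ to its left.

\begin{claim}\label{cl-good}
Every chain $Z$ of $2M$ near points of $Y$ contains a left-good pair.
\end{claim}

Suppose not.
Among the finitely many lines spanned by $Z$, one line $\ell$ is the lowest at the $x$-coordinates of all near points sufficiently far to the left.
Infinitely many near points $w\in Y$ to the left of $Z$ lie below $\ell$.
For such a point $w$, consider the lowest active point between $w$ and the first point of $Z$, both included.
It is below $\ell$ too, as $\ell$ has positive slope.
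As $w$ moves left, these lowest points run through infinitely many records.

So there are infinitely many common records of the points of $Z$ that lie below all lines spanned by $Z$.
By Ramsey's theorem, they contain an infinite cup or cap $P$ such that each point of $Z$ is above all lines of $P$ or below all of them.
It is a cup, since no $L$ records form a cap.
No point of $Z$ is shielded, so $Z$ lies above all lines of $P$.
Take sets $A\prec B$ of size $M$ in $P$, and let $C\prec D$ be the two halves of $Z$.
For $a,b,c,d$ from these sets, $b$ is below the line $ad$ and $c$ is above it.
This block zigzag proves Claim~\ref{cl-good}.

\medskip
Call a pair \emph{right-good} if its line passes above all but finitely many near points of $Y$ to its right.
By rotation by $180^\circ$, Claim~\ref{cl-good} also holds for right-good pairs, after discarding another null set of galaxies.
By Ramsey's theorem, every remaining $z\in Y$ has chains $Z^-(z)\prec z\prec Z^+(z)$, each with $2M$ near points of $Y$, such that all pairs in $Z^-(z)$ are right-good and all pairs in $Z^+(z)$ are left-good.

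By countable additivity, there are a finite $t$ and a set of points $z\in Y$ of positive measure for which these chains can be chosen with all exceptional points at distance at most $t$ from $z$.
By (a), this set contains near points $z\prec z'$ at distance more than $t$.
The lines of $Z^-(z)$ pass above $Z^+(z')$, and the lines of $Z^+(z')$ pass below $Z^-(z)$.
So the halves of these two chains form a block zigzag.
This contradiction proves the lemma.
\end{proof}

\begin{proposition}\label{prop-zigzag}
Suppose that every two points of a region $K$ are comparable in one of finitely many given wedge orders on $K$.
Then one of these orders has a block zigzag of regions.
\end{proposition}
\begin{proof}
Otherwise start with $Y=K$ and apply Lemma~\ref{lem-antichain} to the orders one after another.
We end with an infinite set that is an antichain in all of them.
\end{proof}

\subsection{From zigzags to decomposable sets}

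A \emph{viewpoint} for a region $K$ is a point $v\in S$ with $v<K$ or $K<v$.
We also allow two viewpoints $\omega^-$ and $\omega^+$ at infinity.
Their directions have slopes smaller and larger, respectively, than all slopes spanned by $S$.
A \emph{fan} on $K$ is a sequence of viewpoints $\omega^-=v_0,v_1,\dots,v_r=\omega^+$ with $s(p,v_0)<\dots<s(p,v_r)$ for all $p\in K$.
A pair in $K$ has \emph{class $i$} if it is steeper than $v_{i-1}$ and flatter than $v_i$.

Each class, with its pairs directed from left to right, is a wedge order.
Indeed, $s(p,v_i)-s(p,v_{i-1})$ changes sign across the line $v_{i-1}v_i$, so this line misses $\conv K$.
It suffices to send $v_{i-1}$ and $v_i$ to the points at infinity of the two axes, and to orient the axes suitably.

An \emph{$i$-link} is a pair of subregions $A<B$ such that all pairs in $A\times B$ have class $i$.
A fan is \emph{persistent} if every subregion of $K$ contains an $i$-link for every $i$.
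The fan with $r=1$ is persistent.

For a persistent fan and $j\le r$, every subregion contains a copy of each decomposable set with at most $j$ points, with all pairs of class at most $j$.
This follows by induction on $j$.
Take a $j$-link and place the two parts of the decomposable set in its two sides, using classes below $j$.
The pairs inside the parts are flatter than $v_{j-1}$ and the pairs between them are steeper, so the parts form a splitting.

Since $S$ has no copy of $Q$, we have $r<|Q|$.
Fix a region $K$ and a persistent fan on it with $r$ as large as possible.
There are a class $i$ and a subregion $K_1$ such that every subregion of $K_1$ contains a block zigzag of regions in class $i$.
Otherwise we could eliminate the block zigzags of all classes by shrinking $r$ times, contrary to Proposition~\ref{prop-zigzag}.

Let $v\in S$ be a viewpoint for a subregion $A$ of $K$.
We call $A$ \emph{steep for $v$} if it has no $i$-link whose pairs are all flatter than $v$.
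We define \emph{flat for $v$} symmetrically.
Both properties pass to subregions.

Cutting the two sides of a link at their medians in $<_v$ yields a link whose pairs are all steeper or all flatter than $v$.
So, if $A$ is steep for $v$, every $i$-link in $A$ can be shrunk until all its pairs are steeper than $v$.
The analogous statement holds if $A$ is flat for $v$.
We say that such pairs \emph{obey} $v$.

\begin{lemma}\label{lem-decide}
Let $A,B$ be subregions of $K$ with $A<B$ or $B<A$.
Then there are subregions $A'\subseteq A$, $B'\subseteq B$ and a point $v\in B$ such that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $A'$ is steep for $v$, and $s(p,v)>s(p,q)$ for all $p\in A'$ and $q\in B'$.
\item $A'$ is flat for $v$, and $s(p,v)<s(p,q)$ for all $p\in A'$ and $q\in B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-view} by transfer, and replace $A_0,B^-,B^+$ with their closures.
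It suffices to find a subregion $A'$ of $A_0$ that is steep or flat for $v$, since we can then take $B'=B^-$ or $B'=B^+$.

If $v$ belongs to the fan, take $A'=A_0$.
Otherwise pass to a subregion on which the position of $s(p,v)$ among the slopes $s(p,v_j)$ is constant.
Unless this position is between $v_{i-1}$ and $v_i$, the pairs of class $i$ are all steeper or all flatter than $v$, and we are done.
In the remaining case, inserting $v$ gives a fan with $r+1$ classes, which is not persistent.
So some subregion has no link in some class.
The original fan is persistent, so this class is one of the two parts of class $i$.
That subregion is steep or flat for $v$.
\end{proof}

In cases (i) and (ii), we say that $A'$ is \emph{steep} or \emph{flat towards $B'$}, respectively, with \emph{witness} $v$.
Every pair in $A'$ that obeys $v$ is then steeper, respectively flatter, than all points of $B'$.

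We finish the proof of Theorem~\ref{thm-holes} by showing the following statement for all decomposable sets $Q,R$.
\begin{quote}
Let $A$ be a subregion of $K_1$, and let $V$ be a finite set of viewpoints for each of which $A$ is steep or flat.
Then $A$ contains a copy of $Q$ or of $\overline R$ whose pairs obey all viewpoints in $V$.
\end{quote}
We use induction on $|Q|+|R|$.
The statement is trivial if one of the sets is a single point.
Otherwise let $Q_1<Q_2$ and $R_1<R_2$ be splittings of $Q$ and $R$ into decomposable parts.

Take a block zigzag $Z_1<Z_2<Z_3<Z_4$ of regions in class $i$ inside $A$.
Shrink it by applying Lemma~\ref{lem-decide} to all twelve ordered pairs of its regions.
Each $Z_j$ contains an $i$-link, and hence a pair $p_j<p'_j$ that obeys the three witnesses for $Z_j$.
By Lemma~\ref{lem-slopes} with $t_j=s(p_j,p'_j)$, some two regions $Z_j<Z_k$ are both flat or both steep towards each other.
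Let $v$ and $u$ be the witnesses for $Z_j$ and $Z_k$, respectively.
The two regions form an $i$-link, so we may shrink them until all pairs in $Z_j\times Z_k$ obey all viewpoints in $V$.

Suppose that both regions are flat.
Apply the induction hypothesis to $Z_j$ with $V\cup\{v\}$ and $(Q_1,R)$, and to $Z_k$ with $V\cup\{u\}$ and $(Q_2,R)$.
If either application gives a copy of $\overline R$, we are done.
Otherwise we get copies of $Q_1$ and $Q_2$ whose pairs obey $v$ and $u$, respectively.
They form a splitting, so their union is the required copy of $Q$.
If both regions are steep, we argue in the same way with $(Q,R_1)$ and $(Q,R_2)$.

Taking $A=K_1$ and $V=\emptyset$ contradicts the choice of $S$.
This proves Theorem~\ref{thm-holes}.

%=====================================================================
\section{Final remarks}\label{sec-final}

We close with some questions that our proofs leave open.

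\subsection{The degree of the polynomial}

If $T$ has the Erd\H{o}s--Hajnal property, Theorem~\ref{thm-poly} bounds $F_T$ by a polynomial whose degree is exponential in the number of points of $T$.
We have no reason to believe that this is tight.

\begin{problem}
Is $F_T(n)\le n^{O(k)}$ for every order type $T$ on $k$ points that has the Erd\H{o}s--Hajnal property?
\end{problem}

\subsection{Order types that force holes}

Our proof of Theorem~\ref{thm-holes} gives no explicit bound.
Moreover, unlike Theorem~\ref{thm-main}, it yields only a sufficient condition on the forbidden order type.
If avoiding $T$ forces arbitrarily large holes, then $T$ must appear in all large Horton sets.
We do not know whether this necessary condition is also sufficient.

\begin{problem}
Is it true, for all $n$ and $m$, that every sufficiently large set contains an $n$-hole or a subset with the order type of a Horton set of size $m$?
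\end{problem}

\end{document}
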